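\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\widetilde{\E}\big[#1\big]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}

\title{Dimension-free gradient bounds for heat kernels\\
on step-two Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

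\begin{abstract}
We determine the families of step-two Carnot groups on which the heat
kernel satisfies a Poincar\'e inequality, or an $L^p$ gradient bound with
$1<p\leq 2$, with a constant independent of the dimension. They are the
families on which one algebraic invariant $\theta$ stays bounded: the
best $L^2$ constants lie between $1+3\theta/8$ and
$1+C(\theta+\theta^2)$, with $C$ universal. Neither the number of
generators nor the dimension of the second layer enters these estimates.

On H-type groups we also reach $p=1$. The inequality of H.-Q.~Li and the
logarithmic Sobolev inequality hold on all these groups with the same
constant.
\end{abstract}

\section*{Introduction}

In non-negative Ricci curvature, the heat semigroup satisfies
$|\nabla P_tf|\leq P_t|\nabla f|$. Equivalently, the heat kernels issued
from two points are no further apart, in transportation distance, than
the points themselves. The dimension does not appear in this statement,
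which is why the functional inequalities derived from it survive in
infinite dimension.

A Carnot group has no lower bound on Ricci curvature. Nevertheless Driver
and Melcher~\cite{DM05,Mel08} proved that
\begin{equation}\label{eq:K}
|\nabla P_tf|\leq K_p\,(P_t|\nabla f|^p)^{1/p}
\end{equation}
for every $p>1$, with a constant depending on the group. The case $p=1$
was obtained by H.-Q.~Li~\cite{Li06} for the Heisenberg group, and by
Eldredge~\cite{Eld10} and Hu--Li~\cite{HL10} for H-type groups. It has
remained open when these constants can be chosen independently of the
dimension. To our knowledge, the positive answers so far concern groups
obtained from the three-dimensional Heisenberg group by products and
quotients~\cite{GL22,Zha23,BGS}. This requires the matrices defining the
bracket to commute, and so leaves out every H-type group whose center has
dimension at least $2$.

Here we answer the question for all step-two groups when $1<p\leq2$, and
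for H-type groups when $p=1$. We move the starting point of Brownian
motion, write down a horizontal velocity field which carries the heat
kernel along, and estimate this field conditionally on the first layer.

\paragraph{Related work.} The velocity field comes from the integration
by parts in~\cite{DM05}. The duality between~\eqref{eq:K} and
transportation distances is due to Kuwada~\cite{Kuw10}. Our invariant is,
for a particular metric on the second layer, the ratio of the two
constants in the generalized curvature-dimension inequality of Baudoin
and Garofalo~\cite{BG17}. This ratio is known to control the
\emph{reverse} Poincar\'e and logarithmic Sobolev
inequalities~\cite{BGM13}; we show that it governs direct inequalities
too. We use the description of the heat kernel as a Gaussian mixture, as
in~\cite{DEM16}. Couplings that correct the second layer through
Gaussian modes of the path appear in~\cite{ABBF}, with constants
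depending on the number of generators.

For $p=1$, further step-two groups are treated in~\cite{MZ}, and the
recent preprint~\cite{LY} (Corollary~7.13) gives a gradient estimate on
every Carnot group with a constant depending on the homogeneous
dimension. Our splitting into a bulk and a tail region
follows~\cite{BBBC08,Eld10}, and the tail estimate is a U-bound in the
sense of~\cite{HZ10}.

\paragraph{Notation.} The letters $c,C,C_0,\ldots$ denote positive
universal constants, and $A\lesssim B$ means $A\leq CB$. We write
$\|Y\|_r=(\E|Y|^r)^{1/r}$ for a random vector $Y$.

\section{Definitions and statements}

\subsection{The degree of a step-two group}

Let $\Theta_1,\ldots,\Theta_m$ be linearly independent skew-symmetric
$k\times k$ matrices. Put $\Theta_\lambda=\sum\lambda_l\Theta_l$ for
$\lambda\in\R^m$, and $\omega(x,y)=(\langle\Theta_lx,y\rangle)_{l\leq m}$.
The associated step-two Carnot group is $G=\R^k\times\R^m$ with the law
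\[
(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12\omega(x,x')\big).
\]
Write $Z=\partial_z$. The left- and right-invariant fields in the
direction $v\in\R^k$ are
\[
X_v=\partial_v+\tfrac12\omega(x,v)\cdot Z,\qquad
\hat X_v=\partial_v-\tfrac12\omega(x,v)\cdot Z.
\]
Let $X_i=X_{e_i}$, $\nabla=(X_1,\ldots,X_k)$, $\Delta=\sum X_i^2$ and
$P_t=\e^{t\Delta/2}$. If $B$ is a Brownian motion in $\R^k$, then
$P_tf(g)=\E f(gg_t)$ with $g_t=(B_t,\frac12\int_0^t\omega(B,\d B))$. Let
$p_t$ be the density of $g_t$, which is smooth and positive, and let
$\mu$ be the law of $g_1$. Inside expectations, $(x,z)$ stands for $g_1$.

We denote by $K_p$ the best constant in~\eqref{eq:K}, over $t>0$ and
$f\in C_c^\infty(G)$, and by $C_P$ the best constant in the Poincar\'e
inequality $\Var_\mu f\leq C_P\int|\nabla f|^2\d\mu$. A linear change of
the variable $z$ does not affect them. So, until
Section~\ref{sec:H}, we assume that the $\Theta_l$ are orthonormal for
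the Hilbert--Schmidt product, i.e.\ $\|\Theta_\lambda\|_\HS=|\lambda|$.

\begin{defi}[Degree]
The \emph{degree} $\theta$ of $G$ is the largest eigenvalue of the matrix
\[
M=\sum_l\Theta_l^T\Theta_l=\sum_l\Theta_l\Theta_l^T.
\]
\end{defi}

The matrix $M$ does not depend on the orthonormal basis $(\Theta_l)$.

\subsection{Examples}

\begin{ex}[Groups defined by a graph]\label{ex:graph}
Given a graph on $\{1,\ldots,k\}$, take one matrix
$(e_ie_j^T-e_je_i^T)/\sqrt2$ for each edge $ij$. Then $M$ is diagonal and
$\theta$ is half the maximal degree of the graph.
\end{ex}

This explains the terminology. The complete graph gives the free step-two
group, with $\theta=(k-1)/2$.

\begin{ex}[Products]\label{ex:prod}
The degree of a product is the largest of the degrees of the factors.
\end{ex}

\begin{ex}[H-type groups]
The group is of \emph{H-type} if $\Theta_\lambda=J_\lambda/\sqrt k$ with
$J_\lambda^TJ_\lambda=|\lambda|^2\Id$. Then $\theta=m/k$.
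\end{ex}

These groups correspond to Clifford modules~\cite{Kap80}. Every $m$
occurs. For a given $k$ there are finitely many of them up to isometric
isomorphism, and $m\leq\min(k-1,\,2\log_2k+1)$ by the Radon--Hurwitz
theorem.

\subsection{Overview of the results}

\paragraph{General groups.} The first theorem is proved in
Sections~\ref{sec:up} and~\ref{sec:low}.

\begin{thm}\label{thm:main}
On every step-two Carnot group,
\[
1+\tfrac38\,\theta\;\leq\;C_P\;\leq\;K_2^2\;\leq\;1+C(\theta+\theta^2).
\]
Moreover $K_2\leq K_p\leq1+C(p-1)^{-5/2}\sqrt{\theta+\theta^2}$ for
$1<p\leq2$.
\end{thm}

Thus, for a family of groups and a fixed $p\in(1,2]$, boundedness of
$K_p$, of $C_P$ and of $\theta$ are equivalent. In
Example~\ref{ex:graph}, the constants are bounded exactly for graphs of
bounded degree. On H-type groups, $C_P-1$ and $K_2-1$ are both of exact
order $m/k$. A bound on $\theta$ also gives Gaussian concentration and
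Talagrand's inequality (Corollary~\ref{cor:T2}).

\paragraph{H-type groups.} The second theorem is proved in
Section~\ref{sec:H}.

\begin{thm}\label{thm:H}
There is a universal constant $K$ such that, on every H-type group and
for every $f\in C_c^\infty(G)$ and $t>0$,
\[
|\nabla P_tf|\leq K\,P_t|\nabla f|
\qquad\text{and}\qquad
\Ent_\mu(f^2)\leq2K^2\int|\nabla f|^2\,\d\mu .
\]
\end{thm}

\paragraph{What is not settled.} For large $\theta$ we do not close the
gap between $\theta$ and $\theta^2$. For general groups,
Theorem~\ref{thm:main} shows that a bound on $\theta$ is necessary for a
bound on $K_1$, but we do not know whether it is sufficient.

\section{Elementary properties}

\paragraph{Semigroup formulas.} By left invariance and scaling, it is
enough to prove~\eqref{eq:K} at time $1$ and at the identity $0$, where
$X_uP_1f(0)=\E\hat X_uf$. We shall also use the standard identity
\begin{equation}\label{eq:cov}
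\Cov_\mu(f,h)=\int_0^1
P_t\langle\nabla P_{1-t}f,\nabla P_{1-t}h\rangle(0)\,\d t .
\end{equation}
It gives $C_P\leq K_2^2$. The same interpolation for the entropy shows
that~\eqref{eq:K} with $p=1$ implies the logarithmic Sobolev inequality
with constant $2K_1^2$ (see~\cite{BBBC08}). The inequality $K_2\leq K_p$
for $p\leq2$ is Jensen's.

\paragraph{A Gaussian mixture.} Write $p_1(x,z)=\gamma(x)q(x,z)$ with
$\gamma$ the standard Gaussian density, so that
$\nabla\log p_1=-x+\nabla\log q$.

\begin{lem}\label{lem:mix}
Let $\alpha$ be a Brownian bridge from $0$ to $x$ on $[0,1]$, and define a
random $m\times m$ matrix $\Sigma$ by
$\langle\lambda,\Sigma\lambda\rangle
=\frac14\int_0^1|\Theta_\lambda\alpha_t|^2\,\d t$.
Then $q(x,\cdot)$ is the mixture of the centered Gaussian laws with
covariance $\Sigma$.
\end{lem}

\begin{proof}
Fix $\lambda$, and put $\Theta_\lambda$ in normal form, with singular
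values $2s_1,\ldots,2s_k$. L\'evy's area formula for
$\E[\e^{i\lambda\cdot z}\mid x]$ and the Cameron--Martin formula for
$\E\,\e^{-\langle\lambda,\Sigma\lambda\rangle/2}$ both give
\begin{equation}\label{eq:levy}
\prod_{j\leq k}\Big(\frac{s_j}{\sinh s_j}\Big)^{1/2}
\exp\Big(-\frac{x_j^2}2\,(s_j\coth s_j-1)\Big).\qedhere
\end{equation}
\end{proof}

\paragraph{Shifting the path.} Let $\varphi:[0,1]\to\R$ be Lipschitz with
$\varphi(0)=0$. Under $B\mapsto B+\varepsilon\varphi v$, the derivative
of $x$ is $\varphi(1)v$, and that of $z$ is
$\frac12\varphi(1)\omega(x,v)+\omega(v,\int\varphi\,\d B)$. Gaussian
integration by parts gives, for $f$ polynomial or in $C_c^\infty$,
\begin{equation}\label{eq:shift}
\varphi(1)\,\E X_vf
+\E\big[\omega(v,{\textstyle\int}\varphi\,\d B)\cdot Zf\big]
=\E\big[f\,\langle v,{\textstyle\int}\dot\varphi\,\d B\rangle\big].
\end{equation}

\paragraph{Gaussian polynomials.} Let $a$ be a standard Gaussian vector
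and $r\geq2$. Then $\Var\langle a,Aa\rangle\leq2\|A\|_\HS^2$ for any
matrix $A$. If the coordinates of $Y$ are linear forms in $a$, then
$\|Y\|_r\leq\sqrt r\,\|Y\|_2$. If they are centered quadratic forms, then
$\|Y\|_r\leq r\|Y\|_2$. Both facts follow from hypercontractivity and the
inequality
\begin{equation}\label{eq:mink}
\|Y\|_r^2\leq\sum_j\|Y_j\|_r^2 .
\end{equation}

\begin{lem}\label{lem:quad}
Let $u\in\R^k$ be a unit vector and $\lambda=\omega(x,u)$. Then
\[
\E|\lambda|^2\leq\theta,\qquad \E\,\Theta_\lambda x=Mu,\qquad
\E|\Theta_\lambda x-Mu|^2\leq2\theta .
\]
\end{lem}

\begin{proof}
The first two claims follow from $\lambda_l=\langle x,\Theta_l^Tu\rangle$.
The $j$-th coordinate of $\Theta_\lambda x$ is the quadratic form with
matrix $A_j=\sum_l(\Theta_l^Tu)(\Theta_l^Te_j)^T$. Orthonormality of the
$\Theta_l$ gives $\sum_j\|A_j\|_\HS^2=\sum_l|\Theta_l^Tu|^2\leq\theta$.
\end{proof}

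\section{Transporting the heat kernel}\label{sec:up}

Throughout this section $r\geq2$.

\subsection{Vertical derivatives}

We need to invert $\Sigma$. A bound on its smallest eigenvalue would
depend on $m$, as products of Heisenberg groups show. So we invert it on
one vector at a time, by successive corrections which use independent
pieces of the bridge.

\begin{prop}\label{prop:vert}
For all $x\in\R^k$ and $w\in\R^m$,
\[
\E\big[\,|w\cdot Z\log q|^r\bigm|x\big]^{1/r}
\lesssim r^{3/2}\sqrt{1+\theta}\;|w| .
\]
\end{prop}

\begin{proof}
Let $N=\lceil32r^2(1+\theta)\rceil$. Cut $[0,1]$ into intervals
$I_{j,n}$ of length $2^{-j}/N$, for $j\geq1$ and $1\leq n\leq N$. Fix a
unit vector of $L^2[0,1]$ orthogonal to affine functions, and let
$\psi_{j,n}$ be its rescaled copy on $I_{j,n}$, again of norm $1$.

The bridge $\alpha$ differs from a Brownian motion by a linear function.
So $\int\psi_{j,n}\alpha$ depends only on the increments of this Brownian
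motion in $I_{j,n}$, and equals $c\,2^{-j}N^{-1}a_{j,n}$, where the
$a_{j,n}$ are independent standard Gaussian vectors. Define non-negative
matrices $G_j$ by
$\langle\lambda,G_j\lambda\rangle=\frac1N\sum_n|\Theta_\lambda a_{j,n}|^2$.
Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\Sigma\geq\frac{c^2}{4N}\sum_{j\geq1}4^{-j}G_j .
\end{equation}

The $G_j$ are independent with mean $\Id$. For a fixed $\lambda$,
\[
\E|(G_j-\Id)\lambda|^2
\leq\frac2N\sum_l\|\Theta_l^T\Theta_\lambda\|_\HS^2
=\frac2N\Tr(\Theta_\lambda^TM\Theta_\lambda)
\leq\frac{2\theta}N|\lambda|^2,
\]
so that $\|(G_j-\Id)\lambda\|_r\leq|\lambda|/4$. Set $w_0=w$ and
$w_j=(\Id-G_j)w_{j-1}$. By independence $\|w_j\|_r\leq4^{-j}|w|$, and
hence $w=\sum_{j\geq1}G_jw_{j-1}$ almost surely. By Cauchy--Schwarz
and~\eqref{eq:bessel}, for every $\lambda$,
\[
\langle w,\lambda\rangle^2\lesssim
NT\,\langle\lambda,\Sigma\lambda\rangle,
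\qquad
T=\sum_{j\geq1}4^j\langle w_{j-1},G_jw_{j-1}\rangle .
\]
Since $G_jw_{j-1}=w_{j-1}-w_j$, we have $\|T\|_{r/2}\lesssim|w|^2$. As
$w$ is arbitrary, $\Sigma$ is almost surely invertible, and
$\|\langle w,\Sigma^{-1}w\rangle\|_{r/2}\lesssim N|w|^2$.

Now sample $z$ from $\Sigma$ as in Lemma~\ref{lem:mix}. Integrating by
parts for fixed $\Sigma$ shows that $-w\cdot Z\log q$ is the conditional
expectation of $\langle w,\Sigma^{-1}z\rangle$ given $z$. Given $\Sigma$,
the latter variable is a centered Gaussian of variance
$\langle w,\Sigma^{-1}w\rangle$. Its $L^r$ norm is therefore
$\lesssim\sqrt{rN}\,|w|$.
\end{proof}

\subsection{Horizontal derivatives}

\begin{prop}\label{prop:hor}
For all $x,v\in\R^k$,
\[
\E\big[\,|X_v\log q|^r\bigm|x\big]^{1/r}\lesssim r^2\sqrt{1+\theta}\;|v| .
\]
\end{prop}

Uniformity in $x$ is what matters here, because $v$ will later depend on
$x$. We obtain it by shifting the path along a function of integral zero.

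\begin{proof}
Take $|v|=1$ and $\tau=1/(2+\theta)$. Let $\varphi$ vanish on
$[0,1-\tau]$, and put $\varphi(1-\tau+\tau t)=3t^2-2t$ for $t\in[0,1]$.
Then
\[
\varphi(1)=1,\qquad\int\varphi=0,\qquad
\int\varphi^2=\frac{2\tau}{15},\qquad\int\dot\varphi^2=\frac4\tau .
\]
So the Gaussian vectors $\zeta=\int\varphi\,\d B$ and
$\xi=\int(\dot\varphi-1)\,\d B$ are independent of $x$. Their covariances
are at most $\tau\Id$ and $4\tau^{-1}\Id$ respectively.

Write $g_1=g_{1-\tau}\,g'$. The pair $(g',\zeta)$ is independent of
$g_{1-\tau}$, and $Z$ is central. We can therefore integrate the second
term of~\eqref{eq:shift} by parts in $g_{1-\tau}$. With
$\Lambda=(Z\log p_{1-\tau})(g_{1-\tau})$ we get
\[
\E X_vf=\E\big[f\,\big(\langle v,x+\xi\rangle
+\omega(v,\zeta)\cdot\Lambda\big)\big].
\]
Comparing with $\E X_vf=-\E[f\,X_v\log p_1]$ gives
\[
-X_v\log q
=\E\big[\langle v,\xi\rangle+\omega(v,\zeta)\cdot\Lambda\bigm|g_1\big].
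\]

Given $x$, the first term inside the expectation has $L^r$ norm
$\lesssim\sqrt{r/\tau}$. For the second one, condition on $B_{1-\tau}$
and on the increments of $B$ after time $1-\tau$. This fixes $x$ and
$\zeta$. Proposition~\ref{prop:vert}, rescaled to time
$1-\tau\geq\frac12$, bounds the conditional norm by
$Cr^{3/2}\sqrt{1+\theta}\,|\omega(v,\zeta)|$. Finally $\zeta$ is
independent of $x$, and
$\|\omega(v,\zeta)\|_r\leq\sqrt{r\tau\theta}\leq\sqrt r$. This proves the
claim for almost every $x$, and Fatou's lemma extends it to every $x$.
\end{proof}

\subsection{The velocity field}

When the starting point moves in the direction $u$, the next proposition
says that the heat kernel is transported by the horizontal field $u+W_u$.

\begin{prop}\label{prop:W}
Let $u$ be a unit vector, $\lambda=\omega(x,u)$ and
$W_u=2(\Theta_\lambda\nabla\log p_1+Mu)$. Then for $f\in C_c^\infty(G)$,
\begin{equation}\label{eq:W}
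\E\hat X_uf=\E\langle u+W_u,\nabla f\rangle .
\end{equation}
Moreover $\E W_u=0$ and $\|W_u\|_r\lesssim r^{5/2}\sqrt{\theta+\theta^2}$.
\end{prop}

The upper bounds of Theorem~\ref{thm:main} follow. Indeed, H\"older's
inequality gives $K_p\leq\sup_u\|u+W_u\|_r$ with $r=p/(p-1)$, and
$\|u+W_u\|_2^2=1+\|W_u\|_2^2$.

\begin{proof}
We have $\hat X_u=X_u-\lambda\cdot Z$. Since
$[X_i,X_j]=\omega(e_i,e_j)\cdot Z$ and the $\Theta_l$ are orthonormal,
\[
\lambda\cdot Z=2\sum_{i,j}\langle\Theta_\lambda e_i,e_j\rangle X_iX_j .
\]
Integrate $X_i$ by parts against $p_1$, using
$\sum_i(X_i\Theta_\lambda)e_i=\sum_l\Theta_l\Theta_l^Tu=Mu$. This
gives~\eqref{eq:W}. The same integration by parts gives
$\E[\Theta_\lambda\nabla\log p_1]=-Mu$, so $\E W_u=0$.

Next, $\frac12W_u=\Theta_\lambda\nabla\log q-(\Theta_\lambda x-Mu)$. The
second term has $L^r$ norm at most $r\sqrt{2\theta}$ by
Lemma~\ref{lem:quad}. For the first term, condition on $x$ and apply
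Proposition~\ref{prop:hor} to each row of $\Theta_\lambda$.
By~\eqref{eq:mink} the conditional norm is
\[
\lesssim r^2\sqrt{1+\theta}\;\|\Theta_\lambda\|_\HS
=r^2\sqrt{1+\theta}\;|\lambda| .
\]
We conclude with $\|\lambda\|_r\leq\sqrt{r\theta}$.
\end{proof}

\subsection{Concentration}

Let $d$ be the Carnot--Carath\'eodory distance and $\mathcal T_2$ the
associated quadratic transportation distance. Let
$L^2=1+C(\theta+\theta^2)$ be the upper bound of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:T2}
The operators $P_t$ multiply Lipschitz constants by at most $L$. For
every probability measure $\nu$ with relative entropy $H(\nu|\mu)$,
\[
\mathcal T_2(\nu,\mu)^2\leq2L^2H(\nu|\mu).
\]
\end{cor}

The first assertion says that the heat kernel has coarse Ricci curvature
at least $1-L$ at all scales, in the sense of~\cite{Oll09}. On an H-type
group this is at least $-Cm/k$.

\begin{proof}
The first assertion follows from~\eqref{eq:K} by approximation. By
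Example~\ref{ex:prod} it holds on $G^n$ with the same $L$. As
in~\cite{Oll09}, the Lipschitz bound yields concentration through a
martingale. If $f$ is $1$-Lipschitz on $G^n$, the martingale
$P_{1-t}f(g_t)$ has quadratic variation at most $L^2$, and so
$\mu^{\otimes n}(f\geq\E f+y)\leq\e^{-y^2/2L^2}$ for $y\geq0$. By
Gozlan's theorem~\cite{Goz09}, this inequality for all $n$ is equivalent
to the stated transportation inequality.
\end{proof}

\section{A cubic test function}\label{sec:low}

We now prove the lower bound in Theorem~\ref{thm:main}. The test function
generalizes the one used on the Heisenberg group in~\cite{DM05}.
Polynomials are admissible in the Poincar\'e inequality, by truncation.

Let $u$ be a unit vector with $Mu=\theta u$. Let $\lambda=\omega(x,u)$ and
\[
f(x,z)=(1+\theta/2)\langle u,x\rangle-z\cdot\lambda .
\]
Then
\[
\nabla f=u-\Theta_z^Tu-\tfrac12(\Theta_\lambda x-Mu).
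\]
The three terms are orthogonal in $L^2(\mu)$, by Lemma~\ref{lem:quad} and
because $\E[z\mid x]=0$. The covariance of $z$ is $\frac18\Id$ by It\^o's
isometry. Hence
\[
\E\nabla f=u,\qquad\E|\nabla f|^2\leq1+\theta/8+\theta/2 .
\]

On the other hand $Zf=\omega(u,x)$, so~\eqref{eq:shift} with $v=u$ reads
\[
\E\big[f\,\langle u,{\textstyle\int}\dot\varphi\,\d B\rangle\big]
=\varphi(1)+\theta\int_0^1\varphi
=\int_0^1\dot\varphi(t)\,\big(1+\theta(1-t)\big)\,\d t .
\]
Choose $\dot\varphi(t)=1+\theta(1-t)$. Cauchy--Schwarz gives
$\Var_\mu f\geq\int\dot\varphi^2=1+\theta+\theta^2/3$. Therefore
\[
C_P\geq\frac{1+\theta+\theta^2/3}{1+5\theta/8}\geq1+\frac{3\theta}8,
\]
which completes the proof of Theorem~\ref{thm:main}.

\section{H-type groups}\label{sec:H}

The field $W_u$ is unbounded, so Proposition~\ref{prop:W} does not reach
$p=1$. On an H-type group of large dimension, however, it is bounded
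outside a remote region, and that region can be handled by a Lyapunov
argument.

We use the theorem of~\cite{Eld10,HL10} that $K_1$ is finite on each
H-type group. Since there are finitely many groups for each $k$, we may
assume that $k$ exceeds any given universal constant. Recall that
$m\leq2\log_2k+1$.

We rescale $z$ so that $\omega(x,y)_l=\langle J_lx,y\rangle$. Then
\begin{equation}\label{eq:WH}
|W_u|\leq\frac2k\big(|\omega(x,u)|\,|\nabla\log p_1|+m\big).
\end{equation}
Lemma~\ref{lem:mix} becomes
\[
q(x,z)=\E\big[(2\pi s)^{-m/2}\e^{-|z|^2/2s}\big],
\qquad s=\frac14\int_0^1|\alpha_t|^2\,\d t .
\]

\subsection{Pointwise estimates}

In this subsection $(x,z)$ is fixed, and expectations refer to the bridge.
Put $a^2=\E s=k/24+|x|^2/12$. In particular $m\leq a^2$ and $|x|\lesssim a$.

\begin{lem}\label{lem:s}
\leavevmode
\begin{enumerate}
\item[(i)] $\E\,\e^{c(\sqrt s-a)^2}\leq C$ and
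$\P(a^2/4\leq s\leq4a^2)\geq\frac12$.
\item[(ii)] $\P(y\leq s\leq Cy)\geq\e^{-Cy}$ for $y\geq a^2$.
\item[(iii)] $\E s^{-j}\leq(C/a^2)^j$ for integers $1\leq j\leq2m$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $\sqrt s$ is $1$-Lipschitz for the Cameron--Martin norm. So
it has Gaussian concentration and variance at most $1$, and
$|\E\sqrt s-a|\leq1$. This gives (i), since $a$ is large.

We have $s\geq\frac14(\int\langle e_1,\alpha_t\rangle\,\d t)^2$, and this
integral is Gaussian with variance $\frac1{12}$. Thus
$\P(s\geq y)\geq\e^{-C_1y}$. By (i),
$\P(s>C_2y)\leq\frac12\e^{-C_1y}$ if $C_2$ is large. This gives (ii).

By~\eqref{eq:levy}, $\E\,\e^{-t^2s/2}\leq\e^{-ca^2t}$ for $t\geq1$.
Markov's inequality with $t=cy$ gives
$\P(a^2/s\geq y)\leq\e^{-c^2a^2y/2}$ for $y\geq1/c$. Hence
$\E(a^2/s)^j\leq c^{-j}+j!\,(c^2a^2/2)^{-j}\leq C^j$, as $j\leq2a^2$.
\end{proof}

By (iii) we can fix $C_0$ such that
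$a^m(\E(2\pi s)^{-m})^{1/2}\leq\e^{(C_0-1)m}$. Define
\[
S=C_0m-\log(a^mq),\qquad\En=-z\cdot Z\log q .
\]
Note that $S\geq m$.

\begin{prop}\label{prop:S}
At every point of $G$,
\[
S\lesssim m+\En,\qquad
|\partial_x\log q|+|x|\,|Z\log q|\lesssim\sqrt S .
\]
In particular $|\nabla\log q|$, $|\nabla S|$ and, for unit $u$,
$|\hat X_u\log q|$ are all $\lesssim\sqrt S$.
\end{prop}

\begin{proof}
Let $D=|z|^2/\max(a^2,|z|)$. We first bound $q$ from below. If
$|z|\leq a^2$, restrict the expectation to the event in
Lemma~\ref{lem:s}(i). If $|z|>a^2$, restrict it to the event in (ii) with
$y=|z|$, and use $m\log(|z|/a^2)\leq|z|$. In both cases we obtain
\begin{equation}\label{eq:SD}
S\lesssim m+D\lesssim\max(a^2,|z|).
\end{equation}

Let $\widetilde\E$ be the expectation reweighted by
$(2\pi s)^{-m/2}\e^{-|z|^2/2s}/q$. Then
\[
Z\log q=-z\,\av{1/s},\qquad\En=\av{|z|^2/s}.
\]
By Cauchy--Schwarz and the choice of $C_0$, for any $Y\geq0$,
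\begin{equation}\label{eq:post}
\av{Y\e^{|z|^2/2s}}\leq\|Y\|_2\,\e^S .
\end{equation}
Taking $Y=1$ shows that $|z|^2/2s$ exceeds $S+y$ with reweighted
probability at most $\e^{-y}$. So
\begin{equation}\label{eq:mom}
\En\lesssim S,\qquad\av{(|z|^2/s)^{3/2}}\lesssim S^{3/2}.
\end{equation}
Taking $Y=\e^{c(\sqrt s-a)^2/2}$ in~\eqref{eq:post} and using Jensen's
inequality gives $\av{(\sqrt s-a)^2}\lesssim S$. With~\eqref{eq:SD} this
yields $\av s\lesssim\max(a^2,|z|)$, hence
$\En\geq|z|^2/\av s\gtrsim D$. We have proved that $S\lesssim m+\En$, and
also that $D\lesssim S$.

The factor $\e^{-|z|^2/2s}$ increases with $s$. So by Chebyshev's
association inequality, Lemma~\ref{lem:s}(iii) and $\E s^{-m/2}\geq a^{-m}$,
\[
\av{s^{-3m/2}}\leq\frac{\E s^{-2m}}{\E s^{-m/2}}\leq(C/a)^{3m}.
\]
By Jensen's inequality, $\av{s^{-j/2}}\lesssim a^{-j}$ for $j=1,2,3$.
This gives
\[
|x|\,|Z\log q|=|x|\,\En^{1/2}\,\av{1/s}^{1/2}\lesssim\sqrt S .
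\]

The bridge depends on $x$ through the term $tx$, so
$|\partial_xs|\leq\sqrt s$ and
\[
|\partial_x\log q|\leq|z|^2\,\av{s^{-3/2}}+m\,\av{s^{-1/2}}.
\]
The second term is $\lesssim m/a\leq\sqrt S$. If $|z|\leq a^2$, the first
term is $\lesssim|z|^2/a^3\leq\sqrt D\lesssim\sqrt S$. Otherwise it is
$\lesssim S^{3/2}/|z|\lesssim\sqrt S$, by~\eqref{eq:mom}
and~\eqref{eq:SD}.

The last assertion follows from
$\nabla\log q=\partial_x\log q+\frac12J_{Z\log q}\,x$, from its
right-invariant analogue, and from $|\nabla\log a|\lesssim1/a$.
\end{proof}

\subsection{A Lyapunov field}

Fix a unit vector $u$, and define a symmetric matrix $A$ by
\[
\langle x,Ax\rangle=\langle u,x\rangle^2+|\omega(x,u)|^2+|x|^2/k .
\]
The vectors $u,J_1u,\ldots,J_mu$ are orthonormal, so $0\leq A\leq2\Id$
and $\Tr A=m+2$. Put
\[
b=\sqrt{m+\langle x,Ax\rangle},\qquad\rho=\sqrt S+b .
\]
The function $\rho$ is smooth, proper (since $D\lesssim S$) and of
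polynomial growth. Proposition~\ref{prop:S} and~\eqref{eq:WH} give
\begin{equation}\label{eq:rho}
|\nabla\rho|\lesssim1,\qquad|\hat X_u\log p_1|\lesssim\rho,\qquad
|W_u|\lesssim\rho^2/\sqrt k .
\end{equation}
For a horizontal field $Y$, let
$\dv_\mu Y=\sum X_iY_i+\langle Y,\nabla\log p_1\rangle$.

\begin{prop}\label{prop:Y}
There is a smooth horizontal field $Y$ with $|Y|\lesssim1$ and
$\dv_\mu Y\geq\rho-C\sqrt m$.
\end{prop}

\begin{proof}
The heat equation and the scaling
$p_t(x,z)=t^{-k/2-m}p_1(x/\sqrt t,z/t)$ give
\[
\Delta p_1=-(k+2m)p_1-x\cdot\partial_xp_1-2z\cdot Zp_1 .
\]
Substitute $p_1=\gamma q$, noting that
$\langle x,\nabla q\rangle=x\cdot\partial_xq$. The terms in $k$ and
$|x|^2$ cancel, and we are left with
\[
\dv_\mu\nabla\log q=\frac{\Delta q-x\cdot\partial_xq}q=2(\En-m).
\]
By Proposition~\ref{prop:S}, the field $Y_1=S^{-1/2}\nabla\log q$
satisfies $|Y_1|\lesssim1$ and
\[
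\dv_\mu Y_1=\frac{2(\En-m)}{\sqrt S}
-\frac{\langle\nabla\log q,\nabla S\rangle}{2S^{3/2}}
\geq c\sqrt S-C\sqrt m .
\]
The field $Y_2=-Ax/b$ satisfies $|Y_2|\leq\sqrt2$ and
\[
\dv_\mu Y_2\geq\frac{\langle x,Ax\rangle-\Tr A}b-\sqrt2\,|\nabla\log q|
\geq b-C\sqrt S .
\]
Take $Y=C_3Y_1+Y_2$ with $C_3$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}

Let $R=k^{1/4}$, and let $f$ be the sum of a function in $C_c^\infty(G)$
and a constant. The integrations by parts below are justified by
truncation, since $\mu$ has moments of all orders.

Let $\psi$ be a function of $\rho$ with values in $[0,1]$, equal to $0$
for $\rho\leq R/2$ and to $1$ for $\rho\geq R$, with
$|\nabla\psi|\lesssim1/R$. Since $k$ is large and $m\leq2\log_2k+1$,
Proposition~\ref{prop:Y} gives $\dv_\mu Y\geq\rho/2$ on the support of
$\psi$. Therefore
\begin{equation}\label{eq:U}
\E\big[\rho\,|f|\,\mathbf 1_{\rho\geq R}\big]
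\leq-2\,\E\big\langle Y,\nabla(\psi|f|)\big\rangle
\lesssim\E|\nabla f|+R^{-1}\,\E|f| .
\end{equation}

Let $\chi$ be a smooth function of $\rho$ with values in $[0,1]$, equal
to $1$ for $\rho\leq R$ and to $0$ for $\rho\geq2R$, with
$|\nabla\chi|\lesssim1/R$. Apply~\eqref{eq:W} to $\chi f$, and integrate
the remainder by parts:
\[
\E\hat X_uf=\E\langle u+W_u,\nabla(\chi f)\rangle
-\E\big[(1-\chi)f\,\hat X_u\log p_1\big].
\]
By~\eqref{eq:rho}, $|W_u|\lesssim1$ on the support of $\chi$, and the
last term is controlled by~\eqref{eq:U}. Replacing $f$ with $f-\E f$, we
get
\begin{equation}\label{eq:almost}
|\nabla P_1f|(0)\lesssim\E|\nabla f|+k^{-1/4}\,\E|f-\E f| .
\end{equation}

It remains to bound $\E|f-\E f|$. The measure $\mu$ is invariant under
inversion, so $\E|\hat X_u\log p_1|=\E|X_u\log p_1|$. This is
$\lesssim1$ by Proposition~\ref{prop:hor}, as $\theta\leq1$. By scaling,
$|\nabla P_th|\lesssim t^{-1/2}$ whenever $|h|\leq1$.
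Then~\eqref{eq:cov} gives
\[
\E|f-\E f|=\sup_{|h|\leq1}\Cov_\mu(f,h)
\lesssim\int_0^1\frac{K_1\,\E|\nabla f|}{\sqrt{1-t}}\,\d t
=2K_1\,\E|\nabla f| .
\]
Inserting this in~\eqref{eq:almost} yields $K_1\leq C+Ck^{-1/4}K_1$.
Since $K_1$ is finite, $K_1\leq2C$ as soon as $k\geq(2C)^4$. The
logarithmic Sobolev inequality follows as recalled in Section~2.
\hfill$\square$

\end{document}
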